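\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[H\"older Euler flows with few singular times]{A short construction of H\"older solutions of the Euler equations with a small set of singular times}
\author{Claude}
\date{Autonomous unpublished manuscript}

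\begin{document}

\begin{abstract}
Let $\beta<\beta'<\frac13$. De Rosa and Haffter proved that any two smooth solutions of the incompressible Euler equations on $\T^3$ with the same mean can be joined by a $C^\beta$ weak solution whose singular times have Hausdorff dimension at most $\frac12+\frac12\frac{2\beta'}{1-\beta'}$. We give a short self-contained proof of this theorem, which includes the flexible part of Onsager's conjecture. The induction runs on pairs of nearby exact solutions and carries no Reynolds stress. It needs a single stability estimate, and its error terms are explicit divergences, estimated only in the supremum norm.
\end{abstract}

\maketitle

\noindent\textbf{MSC (2020):} 35Q31, 35D30, 35A02, 28A78.

\section{Introduction}

This note concerns the incompressible Euler system
\begin{equation}\label{E}
\partial_t v+\dv(v\otimes v)+\nabla p=0,\qquad \dv v=0
\end{equation}
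on $\T^3\times[0,T]$, where $\T^3=\R^3/\Z^3$. A continuous divergence-free field $v$ is a weak solution if
\[
\int_0^T\!\!\int_{\T^3}\big(v\cdot\partial_t\varphi+v\otimes v:\nabla\varphi\big)\,dx\,dt=0
\]
whenever $\varphi\in C_c^\infty(\T^3\times(0,T);\R^3)$ is divergence free.

As Onsager predicted, the H\"older exponent $\frac13$ decides whether weak solutions must conserve kinetic energy. Conservation above this exponent was proved in \cite{CET}. Below it, non-conservative solutions were built by Isett \cite{Is18}, with the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}. His proof was shortened in \cite{BDSV}, and other routes to the exponent $\frac13$ have since been found \cite{NV,GR,GS}.

Wild solutions can be smooth at most times. This was shown for the Navier--Stokes equations in \cite{BCV}, and for Euler and Navier--Stokes flows of low time integrability in \cite{CL}. For non-conservative $C^\beta$ solutions of \eqref{E}, De Rosa and Haffter \cite{DH} showed that the singular times have dimension at least $\frac{2\beta}{1-\beta}$, and conjectured that this value is attained. Their main theorem goes in the opposite direction.

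\begin{theorem}[{\cite[Theorem 1.3]{DH}}]\label{t:main}
Fix $0\le\beta<\beta'<\frac13$. Suppose that $v_1,v_2\in C^\infty(\T^3\times[0,T])$ solve \eqref{E} and have the same spatial mean. Then there are a weak solution $v\in C^\beta(\T^3\times[0,T])$ of \eqref{E} and a closed set $\cB\subset[0,T]$ such that
\begin{itemize}
\item[(i)] $v=v_1$ for $t\le T/3$, and $v=v_2$ for $t\ge 2T/3$;
\item[(ii)] $v$ is smooth on $\T^3\times([0,T]\setminus\cB)$, and $\dim_{\mathcal H}\cB\le\frac12+\frac12\frac{2\beta'}{1-\beta'}$.
\end{itemize}
\end{theorem}

Taking $v_1=0$ and for $v_2$ a nonzero shear flow of mean zero, one recovers the flexible part of Onsager's conjecture. We know of two proofs of Theorem \ref{t:main}: the original one, and its extension by Bulut, Huynh and Palasek \cite{BHP} to higher dimensions and to the hypodissipative Navier--Stokes equations. Both insert the time localization of \cite{BCV} into the three stages of \cite{BDSV}, namely mollification, gluing and perturbation. Our purpose is to give a simpler proof. It differs from theirs in three ways.

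\emph{The induction is on exact solutions.} Its object is a pair of smooth Euler flows on one short interval, subject to two inequalities (Definition \ref{d:pair}). One step replaces such a pair by a finite chain of much closer pairs. No Reynolds stress passes to the next step, so there is no Euler--Reynolds system to mollify. The two given flows are the ends of the new chain. Hence the improved bounds near good times, and the separate gluing estimates that use them in \cite{DH,BHP}, are not needed.

\emph{One identity replaces the stability theory.} Lemma \ref{l:key} is an exact transport equation for $\nabla\Delta^{-1}$ of the difference of two flows. We run Gr\"onwall's inequality on it once, in a Lebesgue norm, and recover all derivatives by interpolation. The same identity bounds the material derivative of the stress. This takes the place of the estimates of every order on differences of velocities, pressures and vector potentials in \cite[Section 3]{DH}, and of the commutator estimate for singular integrals used there.

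\emph{The errors are explicit.} Lemma \ref{l:key} accepts any forcing $\dv R$, with $R$ not necessarily symmetric, and we use only the supremum of $R$. Each error made by the perturbation is put in this form by the product rule. There is no Fourier expansion, no stationary phase lemma, and no estimate on derivatives of the errors.

The underlying mechanism is not ours. Mikado flows are due to Daneri and Sz\'ekelyhidi \cite{DaS}; we use them with six directions as in \cite{Is18}, and in curl form as in \cite{BDSV,BV}. Gluing exact solutions and estimating an antidivergence of their difference is Isett's idea \cite{Is18}, and Lemma \ref{l:key} is a variant of the vector potential computation in \cite{BDSV}. Gluing on very short intervals, with estimates in Lebesgue norms, comes from \cite{BCV,CL}. Antidivergences built from the product rule appear, for instance, in \cite{CL,BMNV}, and high-order smoothing against a loss of derivatives is the usual Nash--Moser device. The balance of scales that gives the dimension is that of \cite{DH}, and we do not improve their bound. The only results we quote are classical: smoothing and interpolation inequalities, local existence for \eqref{E}, and the boundedness of $\nabla^2\Delta^{-1}$. They are stated in the appendices.

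\section{Outline of the proof and the iterative scheme}

We write $\|f\|_a$ for the spatial $C^a$ norm and $\|f\|_{L^\rho}$ for the spatial Lebesgue norm. Unless a time is displayed, we take the supremum over the time interval under consideration. Our conventions are $(\nabla f)_{ij}=\partial_jf_i$ and $(\dv R)_i=\sum_j\partial_jR_{ij}$. Set
\[
\cA:=\nabla\Delta^{-1}.
\]
If $d$ is divergence free with mean zero, then $\dv\cA d=d$ and $\dv(\cA d)^T=0$. We say that $(U,R)$ solves the Euler--Reynolds system if, for some pressure $p$,
\begin{equation}\label{ER}
\partial_tU+\dv(U\otimes U)+\nabla p=\dv R,\qquad\dv U=0.
\end{equation}
The matrix $R$ is not required to be symmetric.

\subsection{Parameters}
Increasing $\beta$ if necessary, we assume $\beta>0$. Let $h:=\frac{1+\beta'}{2(1-\beta')}<1$ be the dimension in Theorem \ref{t:main}, and define the positive numbers
\begin{gather*}
\sigma:=\frac{\beta+\beta'}2,\qquad \gamma:=(1-\sigma)(1-h),\qquad \eps:=\frac{1-3\sigma}2-\gamma=\frac{\beta'-\sigma}{1-\beta'},\\
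s:=1-\sigma+\eps\gamma,\qquad r:=(1+\sigma)\Big(1+\frac\eps2\Big),\qquad \alpha:=\frac{\eps^2(1-\sigma)}{6(1+\eps)}.
\end{gather*}
To a large frequency $\lambda$ we attach the next frequency $\Lambda$, a time $\tau$, and an integer $\nu$ slightly below $\Lambda$:
\[
\Lambda:=\lambda^{1+\eps},\qquad \tau:=\lambda^{-s},\qquad \nu:=\lceil\Lambda^{1-2\alpha}\rceil .
\]
Expanding the definitions gives $r-s-2\sigma(1+\eps)=\eps^2$ and $(1+\eps)(2-r)-s=\eps^2(1-\sigma)/2$. Therefore
\begin{align}
\tau\lambda^{1-\sigma}&=\lambda^{-\eps\gamma},\label{P1}\\
\tau^{-1}\lambda^{-r}&=\Lambda^{-2\sigma}\lambda^{-\eps^2},\label{P2}\\
\tau^{-1}\Lambda^{-2}&=\Lambda^{-r-3\alpha},\label{P3}\\
\tau\Lambda^{1-\sigma}&=\lambda^{\eps(1-\sigma)h}.\label{P4}
\end{align}
Since $\Lambda^{2\alpha}\le(\Lambda/\lambda)^{1-\sigma}$, for large $\lambda$ we also have
\begin{equation}\label{P5}
\lambda^{1-\sigma}\le\Lambda^{-\sigma}\nu,\qquad \lambda\le\nu\le\Lambda .
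\end{equation}
Finally, with the constants $C_N^*$ of \eqref{e:local}, which depend only on $N$ and $\alpha$, we fix
\[
K_N:=\max\{C_N^*,\|v_1\|_N,\|v_2\|_N\},\qquad N\ge1 .
\]

\subsection{Inductive proposition}

\begin{definition}\label{d:pair}
A \emph{$\lambda$-pair} $(I,u_-,u_+)$ consists of a closed interval $I$ of length $\lambda^{-s}$ and two smooth solutions $u_\pm$ of \eqref{E} on $\T^3\times I$ with the same mean, such that
\begin{equation}\label{e:pair}
\|u_\pm\|_N\le K_N\lambda^{N-\sigma}\quad\text{for all }N\ge1,\qquad\qquad \|\cA(u_+-u_-)\|_0\le\lambda^{-r}.
\end{equation}
\end{definition}

We write $X\lap Y$ if for every $\eta>0$ there is $C$ such that $X\le C\lambda^\eta Y$. The constant may depend on $\eta$, $\beta$, $\beta'$, the sequence $(K_N)$ and the indices of the norms involved, but not on $\lambda$ or on the pair. If $X\lap\lambda^{-a}Y$ with a fixed $a>0$, then $X$ is below any given multiple of $Y$ once $\lambda$ is large. We impose only finitely many such conditions on $\lambda$.

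The next lemma is the reason why \eqref{e:pair} asks for smallness in only one norm.

\begin{lemma}\label{l:interp}
Fix $a>0$. If $\|f\|_{L^\rho}\lap\lambda^{-a}$ for all $1<\rho<\infty$ and $\|f\|_m\lap\lambda^m$ for all $m\ge1$, then $\|f\|_N\lap\lambda^{N-a}$ for all $N\ge0$. The same holds with $\Lambda$ in place of $\lambda$.
\end{lemma}

\begin{proof}
Given $0<\eta<1$, take $\mu=\lambda^{1+\eta}$, $\rho=1/\eta$ and $m\ge N+a/\eta$. Split $f$ at frequency $\mu$ using \eqref{e:smooth}:
\[
\|f\|_N\le C\mu^{N+3\eta}\|f\|_{L^\rho}+C\mu^{N-m}\|f\|_m\lap\lambda^{N-a+(N+6)\eta}.
\]
As $\eta$ is arbitrary, the first claim follows. So does the second, because $\Lambda$ is a fixed power of $\lambda$.
\end{proof}

For a $\lambda$-pair we always write
\[
d:=u_+-u_-,\qquad A:=\cA d,\qquad S:=A+A^T,
\]
so that $d=\dv A=\dv S$. Since $\|A\|_m\le C\|d\|_m$, Lemma \ref{l:interp} gives
\begin{equation}\label{e:A}
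\|A\|_N\lap\lambda^{N-r}\quad(N\ge0),\qquad\|d\|_0\lap\lambda^{1-r}\le\lambda^{-\sigma}.
\end{equation}
Fix $g_*\in C_c^\infty((\frac13,\frac23))$ with $\int g_*^2=1$. If $I=[t_*,t_*+\tau]$, we set
\[
g(t):=g_*\Big(\frac{t-t_*}\tau\Big),\qquad \chi(t):=\frac1\tau\int_{t_*}^tg^2,\qquad \bar u:=(1-\chi)u_-+\chi u_+ ,
\]
and call $\bar u$ the \emph{glued field} of the pair. It equals $u_-$ on the first third of $I$ and $u_+$ on the last third, and $\|\bar u\|_N\le K_N\lambda^{N-\sigma}$ for $N\ge1$. Expanding $\bar u\otimes\bar u$ shows that $(\bar u,\bar R)$ solves \eqref{ER} with
\begin{equation}\label{e:Rbar}
\bar R:=\chi'S-\chi(1-\chi)\,d\otimes d,\qquad \|\bar R\|_0\lap\lambda^{-2\sigma},
\end{equation}
where the bound follows from \eqref{P2} and \eqref{e:A}.

A smooth field on a time interval is a \emph{$\lambda$-chain} if it is the glued field of a $\lambda$-pair on each of finitely many disjoint subintervals, called its \emph{bad intervals}, and solves \eqref{E} at all other times.

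\begin{proposition}[Iterative proposition]\label{p:iter}
There is $\lambda_0\ge2$, depending only on $\beta$, $\beta'$ and $(K_N)$, with the following property. For every $\lambda$-pair $(I,u_-,u_+)$ with $\lambda\ge\lambda_0$ there is a $\Lambda$-chain $\tilde u$ on $I$, with bad intervals $I_1,\dots,I_n$, which equals $\bar u$ near the endpoints of $I$ and satisfies
\begin{equation}\label{e:iter}
\sum_{j=1}^n|I_j|^h\le\frac12|I|^h,\qquad\qquad\|\tilde u-\bar u\|_\beta\lap\Lambda^{\beta-\sigma}.
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{t:main}}
The theorem is invariant under the scaling $v\mapsto\kappa v(x,\kappa t)$, $T\mapsto T/\kappa$. We keep $(K_N)$ and $\lambda_0$ fixed and rescale with a small $\kappa\le1$. This preserves $\|v_i\|_N\le K_N$, and lets us assume $T>3$ and $\|\cA(v_2-v_1)\|_0\le\lambda_0^{-r}$. Then $(I,v_1,v_2)$ is a $\lambda_0$-pair for some $I\subset(T/3,2T/3)$. Let $V_0$ be its glued field, continued by $v_1$ to the left of $I$ and by $v_2$ to the right.

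Set $\lambda_{q+1}:=\lambda_q^{1+\eps}$. Given the $\lambda_q$-chain $V_q$ on $[0,T]$, we apply Proposition \ref{p:iter} on each of its bad intervals and obtain a $\lambda_{q+1}$-chain $V_{q+1}$. By \eqref{e:iter},
\[
\|V_{q+1}-V_q\|_\beta\le C\lambda_{q+1}^{(\beta-\sigma)/2},
\]
so $V_q$ converges in $C^0([0,T];C^\beta(\T^3))$ to some $v$. By \eqref{e:Rbar}, the fields $V_q$ solve \eqref{ER} with stresses tending to zero uniformly. Hence $v$ is a weak solution of \eqref{E}.

Let $\cB_q$ be the union of the bad intervals of $V_q$. These compact sets decrease, and $v=V_q$ outside $\cB_q$. This gives (i), and shows that $v$ is smooth outside $\cB:=\bigcap_q\cB_q$. By \eqref{e:iter}, the $h$-th powers of the lengths of the intervals of $\cB_q$ sum to at most $2^{-q}$. Thus $\mathcal H^h(\cB)=0$, which gives (ii).

Regularity in time is automatic \cite{Is13,CD}; we recall the argument, following \cite{BDSV}. The pressure $p=-\Delta^{-1}\dv\dv(v\otimes v)$ is bounded in $C^\beta(\T^3)$, and $\partial_tv=-\dv(v\otimes v+p\,\Id)$. With the smoothing operators $\Pi_\mu$ of \eqref{e:smooth},
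\[
|v(x,t)-v(x,t')|\le2\|v-\Pi_\mu v\|_0+|t-t'|\,\|\partial_t\Pi_\mu v\|_0\le C\mu^{-\beta}+C|t-t'|\mu^{1-\beta}.
\]
For $0<|t-t'|\le1$ we take $\mu=|t-t'|^{-1}$, and conclude that $v\in C^\beta(\T^3\times[0,T])$.\qed

\subsection{Perturbation step}
Proposition \ref{p:iter} is proved in two steps. The first adds an oscillation to $\bar u$, so as to pass from $u_-$ to $u_+$ with a much smaller stress.

\begin{proposition}\label{p:pert}
Let $(I,u_-,u_+)$ be a $\lambda$-pair with $\lambda$ large. There is a smooth solution $(U,R)$ of \eqref{ER} on $\T^3\times I$ such that $w:=U-\bar u$ has mean zero, vanishes outside the middle third of $I$, and
\begin{equation}\label{e:pert}
\|w\|_N\lap\Lambda^{-\sigma}\nu^N\quad(N\ge0),\qquad\qquad\|R\|_0\lap\frac{\Lambda^{-\sigma}}{\tau\nu}.
\end{equation}
\end{proposition}

\subsection{Gluing and localization step}
The second step approximates $U$ on short intervals by exact solutions. These are the flows glued together in the new chain.

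\begin{proposition}\label{p:exact}
Let $U$ be as in Proposition \ref{p:pert}, with $\lambda$ large. On every closed interval $J\subset I$ with $|J|\le2\Lambda^{\sigma-1}$ there is a smooth solution $u$ of \eqref{E}, with the same mean as $U$, such that
\begin{equation}\label{e:exact}
\|u\|_N\le K_N\Lambda^{N-\sigma}\quad(N\ge1),\qquad\|\cA(U-u)\|_0\le\tfrac12\Lambda^{-r},\qquad\|U-u\|_0\le\Lambda^{-\sigma}.
\end{equation}
\end{proposition}

We prove Proposition \ref{p:exact} in Section \ref{s:exact} and Proposition \ref{p:pert} in Section \ref{s:pert}.

\subsection{Proof of Proposition \ref{p:iter}}
Translate time so that $I=[0,\tau]$, and take $U$ from Proposition \ref{p:pert}. Put
\[
n:=\lceil\tau\Lambda^{1-\sigma}\rceil,\qquad t_j:=j\tau/n,\qquad J_j:=[t_{j-1},t_{j+1}]\cap I\quad(0\le j\le n).
\]
By \eqref{P4}, $3\le n\le2\tau\Lambda^{1-\sigma}$ for large $\lambda$. For $0<j<n$, let $u_j$ be the solution on $J_j$ given by Proposition \ref{p:exact}. Set $u_0:=u_-$ and $u_n:=u_+$. These two coincide with $U$ on $J_0$ and $J_n$ respectively, so by \eqref{e:pair} they satisfy \eqref{e:exact} there as well.

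Since $s>1-\sigma$, we have $\Lambda^{-s}<\tau/n$ for large $\lambda$. For $1\le j\le n$, choose a closed interval $I_j\subset(t_{j-1},t_j)$ of length $\Lambda^{-s}$. By \eqref{e:exact} and the triangle inequality, $(I_j,u_{j-1},u_j)$ is a $\Lambda$-pair. Let $\tilde u$ be its glued field on $I_j$, and let $\tilde u:=u_j$ on the component of $I\setminus\bigcup_iI_i$ containing $t_j$, for $0\le j\le n$. Then $\tilde u$ is a $\Lambda$-chain equal to $\bar u$ near the endpoints of $I$. By \eqref{P4}, for large $\lambda$,
\[
\sum_{j=1}^n|I_j|^h=n\lambda^{-\eps sh}\tau^h\le2\lambda^{\eps(1-\sigma-s)h}\tau^h=2\lambda^{-\eps^2\gamma h}\tau^h\le\tfrac12|I|^h .
\]
At each time $\tilde u$ is a convex combination of the $u_j$ defined at that time. So \eqref{e:pair}, \eqref{e:pert} and \eqref{e:exact} give
\[
\|\tilde u-\bar u\|_0\le\Lambda^{-\sigma}+\|w\|_0\lap\Lambda^{-\sigma},\qquad\|\tilde u-\bar u\|_1\le2K_1\Lambda^{1-\sigma}.
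\]
The interpolation inequality \eqref{e:holder} completes the proof of \eqref{e:iter}.\qed

\subsection{Origin of the exponent}
This comment is not used in the proof. The stress $\bar R$ has size $\tau^{-1}\lambda^{-r}$, and \eqref{P2} says that an oscillation of amplitude $\Lambda^{-\sigma}$ can absorb it. Switching the oscillation on and off within time $\tau$ leaves a stress of size about $\tau^{-1}\Lambda^{-1-\sigma}$. Over the lifespan $\Lambda^{\sigma-1}$ of an exact solution this accumulates to $\tau^{-1}\Lambda^{-2}$, which is small enough for a $\Lambda$-pair by \eqref{P3}. In terms of exponents, the two requirements read
\[
s+2\sigma(1+\eps)<r<2-\frac{s}{1+\eps}.
\]
With $s=1-\sigma+\eps\gamma$ and $\eps\to0$, they force $\gamma\le\frac{1-3\sigma}2$. This is the obstruction to the conjectured dimension described in \cite[Section 2.8]{DH}.

\section{Gluing and localization step: proof of Proposition \ref{p:exact}}\label{s:exact}

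\subsection{The equation for the potential}
Let $u$ be divergence free and $D_t=\partial_t+u\cdot\nabla$. For a function $f$ and a vector field $Y$, the product rule gives
\begin{align}
\curl Y\cdot\nabla f&=\dv(Y\times\nabla f),\label{I1}\\
D_t\partial_jf&=\partial_jD_tf-\dv(f\,\partial_ju),\label{I2}\\
\Delta D_tf&=D_t\Delta f+\dv\big((\nabla u+\nabla u^T)\nabla f\big).\label{I3}
\end{align}
We apply these to vector-valued $f$ component by component. By an \emph{operator of order zero} we mean a matrix whose entries are polynomials, with constant coefficients, in the operators $\partial_i\partial_j\Delta^{-1}$. Such operators are bounded on $L^\rho$ for $1<\rho<\infty$ and on $C^\eta$ for $0<\eta<1$ (Appendix \ref{a:CZ}).

\begin{lemma}\label{l:key}
There is a universal operator $\cT$ of order zero with the following property. If $(U,R)$ is a smooth solution of \eqref{ER}, and $u$ is a smooth solution of \eqref{E} with the same mean as $U$, then $B:=\cA(U-u)$ satisfies
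\begin{equation}\label{e:key}
(\partial_t+u\cdot\nabla)B=\cT\big(R,\;B\otimes\nabla u,\;B\otimes\nabla U\big).
\end{equation}
Here $B\otimes\nabla u$ is the array of all products of an entry of $B$ with an entry of $\nabla u$.
\end{lemma}

\begin{proof}
Let $X$ stand for any matrix field obtained from $(R,B\otimes\nabla u,B\otimes\nabla U)$ by a universal operator of order zero; it may change at each occurrence. Put $y:=U-u$ and $\phi:=\Delta^{-1}y$, so that $B=\nabla\phi$. We have $y=-\curl\curl\phi$, and the entries of $\curl\phi$ are differences of entries of $B$. By \eqref{I1}, both $y\cdot\nabla u$ and $y\cdot\nabla U$ are therefore of the form $\dv X$.

Subtracting the equations for $U$ and $u$, we get
\[
D_ty+\nabla\pi=\dv R-y\cdot\nabla U=\dv X,
\]
where $\pi$ is the difference of the pressures, normalized to have mean zero. Since $\dv D_ty=\dv(y\cdot\nabla u)$, taking the divergence gives $\pi=\Delta^{-1}\dv\dv X$. Thus $\nabla\pi=\dv(\pi\,\Id)=\dv X$, and so $D_ty=\dv X$. Now \eqref{I3} yields $\Delta D_t\phi=\dv X$, whence
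\[
D_tB=\nabla D_t\phi-B\nabla u=\nabla\Delta^{-1}\dv X-B\nabla u=X.\qedhere
\]
\end{proof}

\subsection{Construction of the exact solution}
By \eqref{e:pair}, \eqref{P5} and \eqref{e:pert},
\begin{equation}\label{e:U}
\|U\|_N\lap\Lambda^{-\sigma}\nu^N\qquad(N\ge1).
\end{equation}
In particular $\Lambda^\alpha\|U\|_1\lap\Lambda^{1-\sigma-\alpha}$. So for large $\lambda$, with $c$ as in \eqref{e:local},
\begin{equation}\label{e:U1}
\Lambda^\alpha\|U\|_1\le\min\{1,c/2\}\,\Lambda^{1-\sigma}.
\end{equation}
Let $t_0$ be the left endpoint of $J$, and let $u$ solve \eqref{E} with $u(t_0)=\Pi_\Lambda U(t_0)$. It has the same mean as $U$. By \eqref{e:local} and \eqref{e:U1}, it exists on all of $J$ and
\[
\|u\|_N\le C_N^*\Lambda^{N-1+\alpha}\|U\|_1\le K_N\Lambda^{N-\sigma}\qquad(N\ge1).
\]
This is the first estimate in \eqref{e:exact}. The single condition \eqref{e:U1} gives it for all $N$ at once, which is why the constants $K_N$ do not grow during the iteration.

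\subsection{The stability estimate}
Let $B:=\cA(U-u)$ on $J$. By \eqref{e:smooth} and \eqref{e:U}, for a fixed integer $m\ge(r+\alpha)/(2\alpha)$,
\[
\|B(t_0)\|_0\le C\|U-\Pi_\Lambda U\|_0\le C\Lambda^{-m}\|U\|_m\lap(\nu/\Lambda)^m\lap\Lambda^{-r-\alpha}.
\]
By \eqref{e:pert} and \eqref{P3}, also $|J|\,\|R\|_0\lap\tau^{-1}\Lambda^{-2+2\alpha}=\Lambda^{-r-\alpha}$. The flow of $u$ preserves volume, so \eqref{e:key} gives, for $1<\rho<\infty$ and $t\in J$,
\[
\|B(t)\|_{L^\rho}\le\|B(t_0)\|_0+C_\rho|J|\,\|R\|_0+C_\rho\big(\|u\|_1+\|U\|_1\big)\int_{t_0}^t\|B(t')\|_{L^\rho}\,dt'.
\]
Since $|J|(\|u\|_1+\|U\|_1)\le2K_1+2$, Gr\"onwall's inequality yields $\|B\|_{L^\rho}\lap\Lambda^{-r-\alpha}$. We also have $\|B\|_m\le C\|U-u\|_m\lap\Lambda^m$ for all $m\ge1$. Lemma \ref{l:interp} now gives
\[
\|B\|_0\lap\Lambda^{-r-\alpha},\qquad\|U-u\|_0=\|\dv B\|_0\lap\Lambda^{1-r-\alpha}\le\Lambda^{-\sigma-\alpha}.
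\]
For large $\lambda$ these imply the last two estimates in \eqref{e:exact}.\qed

\section{Perturbation step: proof of Proposition \ref{p:pert}}\label{s:pert}

In this section $I=[0,\tau]$ and $D_t:=\partial_t+\bar u\cdot\nabla$. We use repeatedly that $\lambda^{1-\sigma}\le\tau^{-1}$, by \eqref{P1}.

\subsection{Mikado flows}
Let $\zeta_1,\dots,\zeta_6$ be the vectors $e_i\pm e_j$, $1\le i<j\le3$. The matrices $\zeta_k\otimes\zeta_k$ form a basis of the symmetric matrices, and their sum is $4\,\Id$. So there are linear forms $L_k$ such that, for every symmetric $G$,
\begin{equation}\label{e:basis}
G=\sum_kL_k(G)\,\zeta_k\otimes\zeta_k,\qquad L_k(\Id)=\tfrac14.
\end{equation}
Each line $\R\zeta_k$ projects to a circle in $\T^3$. Two translates of such circles meet only if their relative displacement lies in the projection of a plane, a null set. We can therefore translate the six circles so that they are disjoint. Let $\psi_k$ be a smooth function of the distance to the $k$-th circle, supported where this distance is small and positive, with $\int\psi_k=0$ and $\int\psi_k^2=1$. The $\psi_k$ have disjoint supports, and $\zeta_k\cdot\nabla\psi_k=0$. The fields $\psi_k\zeta_k$ and $(\psi_k^2-1)\zeta_k$ are divergence free with mean zero, so
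\[
\psi_k\zeta_k=\curl\Omega_k,\qquad(\psi_k^2-1)\zeta_k=\curl\Gamma_k
\]
for some fixed smooth fields $\Omega_k,\Gamma_k$ on $\T^3$.

We let $\bar u$ carry these fields. Solve $D_t\Phi=0$ with $\Phi(x,0)=x$, and put $F:=\nabla\Phi$ and $\xi_k:=F^{-1}\zeta_k$. By Proposition \ref{p:flow} and \eqref{P1}, $\det F=1$ and
\begin{equation}\label{e:F}
\|F-\Id\|_0\lap\lambda^{-\eps\gamma},\qquad\|F\|_N+\|\xi_k\|_N\lap\lambda^N,\qquad\|D_tF\|_0\lap\tau^{-1}.
\end{equation}
For $Y\in\{\Omega_k,\Gamma_k\}$ define
\[
Y^\sharp:=\nu^{-1}F^TY(\nu\Phi)=\nu^{-1}\sum_iY_i(\nu\Phi)\nabla\Phi_i ,
\]
which is periodic because $\nu$ is an integer. As $\det F=1$, we have $\nabla\Phi_j\times\nabla\Phi_i=F^{-1}(e_j\times e_i)$. Hence $\curl Y^\sharp=F^{-1}(\curl Y)(\nu\Phi)$, that is,
\begin{equation}\label{e:curl}
\curl\Omega_k^\sharp=\psi_k(\nu\Phi)\,\xi_k,\qquad\curl\Gamma_k^\sharp=\big(\psi_k^2(\nu\Phi)-1\big)\,\xi_k.
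\end{equation}
The chain rule, together with \eqref{e:F}, $\lambda\le\nu$ and $D_t\Phi=0$, gives
\begin{equation}\label{e:sharp}
\|Y^\sharp\|_N\lap\nu^{N-1},\qquad\|D_tY^\sharp\|_0\lap(\tau\nu)^{-1}.
\end{equation}

\subsection{The amplitudes}
We first bound $D_tA$. Lemma \ref{l:key}, with $(U,R)=(u_+,0)$ and $u=u_-$, gives
\[
D_tA=\cT f+\chi\,d\cdot\nabla A,\qquad f:=(0,\;A\otimes\nabla u_-,\;A\otimes\nabla u_+).
\]
By \eqref{e:pair} and \eqref{e:A}, $\|f\|_N\lap\lambda^{N+1-\sigma-r}$ and $\|d\cdot\nabla A\|_0\lap\lambda^{1-\sigma-r}$. Since $\|\cT f\|_0\le C_\eta\|f\|_0^{1-\eta}\|f\|_1^\eta$ for every $0<\eta<1$, we obtain
\begin{equation}\label{e:DtA}
\|D_tA\|_0\lap\lambda^{1-\sigma-r}\le\tau^{-1}\lambda^{-r}.
\end{equation}
Now consider the symmetric matrix
\[
G:=F\big(\Id-\Lambda^{2\sigma}\tau^{-1}S\big)F^T .
\]
From \eqref{P2}, \eqref{e:A}, \eqref{e:F} and \eqref{e:DtA},
\[
\|G-\Id\|_0\lap\lambda^{-\eps\gamma}+\lambda^{-\eps^2},\qquad\|G\|_N\lap\lambda^N,\qquad\|D_tG\|_0\lap\tau^{-1}.
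\]
For large $\lambda$ we thus have $\frac18\le L_k(G)\le1$. The functions $a_k:=\Lambda^{-\sigma}g\,\sqrt{L_k(G)}$ are then smooth, vanish outside the middle third of $I$, and satisfy
\begin{equation}\label{e:a}
\|a_k\|_N\lap\Lambda^{-\sigma}\lambda^N,\qquad\|D_ta_k\|_0\lap\Lambda^{-\sigma}\tau^{-1}.
\end{equation}
By \eqref{e:basis} and $\chi'=g^2/\tau$,
\begin{equation}\label{e:cancel}
\sum_ka_k^2\,\xi_k\otimes\xi_k=\Lambda^{-2\sigma}g^2F^{-1}GF^{-T}=\Lambda^{-2\sigma}g^2\,\Id-\chi'S .
\end{equation}

\subsection{The perturbation}
Define
\[
Z:=\sum_ka_k\Omega_k^\sharp,\qquad w:=\curl Z,\qquad U:=\bar u+w.
\]
The field $w$ is divergence free, has mean zero, and vanishes outside the middle third of $I$. By \eqref{e:sharp} and \eqref{e:a},
\begin{equation}\label{e:Z}
\|Z\|_N\lap\Lambda^{-\sigma}\nu^{N-1},\qquad\|D_tZ\|_0\lap\frac{\Lambda^{-\sigma}}{\tau\nu},
\end{equation}
which proves the first estimate in \eqref{e:pert}. By \eqref{e:curl}, $w=w_o+w_c$ with
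\[
w_o:=\sum_ka_k\psi_k(\nu\Phi)\,\xi_k,\qquad w_c:=\sum_k\nabla a_k\times\Omega_k^\sharp ,
\]
and these satisfy $\|w_o\|_0\lap\Lambda^{-\sigma}$ and $\|w_c\|_0\lap\Lambda^{-\sigma}\lambda/\nu$.

\subsection{Estimate on the new stress}
Let $\bar p$ be the pressure of $(\bar u,\bar R)$. By \eqref{e:Rbar},
\[
\partial_tU+\dv(U\otimes U)+\nabla\bar p=\big(D_tw+w\cdot\nabla\bar u\big)+\dv\big(w_o\otimes w_o+\chi'S\big)+\dv R_3,
\]
where $R_3:=w\otimes w-w_o\otimes w_o-\chi(1-\chi)\,d\otimes d$. We treat the three terms in turn.

Recall that $w=\curl Z$. Applying \eqref{I2} to $D_tw$ and \eqref{I1} to $w\cdot\nabla\bar u$, we write the first term as $\dv R_1$, where the entries of $R_1$ are fixed linear combinations of those of $D_tZ$ and $Z\otimes\nabla\bar u$. By \eqref{e:Z},
\[
\|R_1\|_0\le C\|D_tZ\|_0+C\|Z\|_0\|\bar u\|_1\lap\frac{\Lambda^{-\sigma}}{\tau\nu}.
\]

For the second term, the disjointness of the supports of the $\psi_k$, with \eqref{e:curl} and \eqref{e:cancel}, gives
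\[
w_o\otimes w_o+\chi'S=\Lambda^{-2\sigma}g^2\,\Id+\sum_ka_k^2\,\xi_k\otimes\curl\Gamma_k^\sharp .
\]
Since $g$ depends only on time, the divergence of this matrix is $\sum_k\curl\Gamma_k^\sharp\cdot\nabla(a_k^2\xi_k)$. By \eqref{I1} it equals $\dv R_2$, where the $i$-th row of $R_2$ is $\sum_k\Gamma_k^\sharp\times\nabla(a_k^2\xi_k)_i$. Thus $\|R_2\|_0\lap\Lambda^{-2\sigma}\lambda/\nu$, by \eqref{e:F}, \eqref{e:sharp} and \eqref{e:a}.

Finally, the bounds on $w_o$, $w_c$ and $d$ give $\|R_3\|_0\lap\Lambda^{-2\sigma}\lambda/\nu+\lambda^{2-2r}$. The definition of $r$ means that $\lambda^{2-2r}=\lambda^{1-\sigma}\Lambda^{-1-\sigma}$. As $\lambda\le\nu\le\Lambda$, we conclude that
\[
\|R_2\|_0+\|R_3\|_0\lap\frac{\lambda^{1-\sigma}\Lambda^{-\sigma}}{\nu}\le\frac{\Lambda^{-\sigma}}{\tau\nu}.
\]
So $(U,R)$, with $R:=R_1+R_2+R_3$, solves \eqref{ER} and satisfies \eqref{e:pert}. This proves Proposition \ref{p:pert}, and with it Theorem \ref{t:main}.\qed

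\appendix

\section{H\"older norms and smoothing}

For an integer $N\ge0$ and $0<\eta<1$, the symbols $\|\cdot\|_N$ and $\|\cdot\|_{N+\eta}$ denote the full norms of $C^N(\T^3)$ and $C^{N,\eta}(\T^3)$. One has
\begin{equation}\label{e:holder}
\|f\|_\eta\le C\|f\|_0^{1-\eta}\|f\|_1^\eta .
\end{equation}
Fix a real Schwartz function $\omega$ on $\R^3$ whose Fourier transform equals $1$ near the origin. For $\mu\ge1$, let $\Pi_\mu$ be convolution with $\mu^3\omega(\mu\,\cdot)$. It preserves means and commutes with derivatives. For $0\le a\le b$ and $1<\rho<\infty$,
\begin{equation}\label{e:smooth}
\begin{gathered}
\|\Pi_\mu f\|_b\le C\mu^{b-a}\|f\|_a,\qquad\|f-\Pi_\mu f\|_a\le C\mu^{a-b}\|f\|_b,\\
\|\Pi_\mu f\|_N\le C\mu^{N+3/\rho}\|f\|_{L^\rho},
\end{gathered}
\end{equation}
with constants independent of $f$ and $\mu$. The first two are the usual smoothing estimates (see \cite[Appendix A]{Ho}); the second uses that all moments of $\omega$ of positive order vanish. The third is H\"older's inequality applied to the periodized kernel.

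\section{Local existence}

We use the classical local theory in the following form; see \cite[Proposition 3.1]{BDSV} and \cite[Chapter 4]{MB}.

\begin{proposition}
Let $0<\alpha<1$. There is $c_0(\alpha)>0$ such that every smooth divergence-free field $f$ on $\T^3$ is the initial value of a smooth solution $u$ of \eqref{E} on $[0,t_1]$, provided $t_1\|f\|_{1+\alpha}\le c_0(\alpha)$. This solution satisfies $\|u\|_{N+\alpha}\le C(N,\alpha)\|f\|_{N+\alpha}$ for all $N\ge1$.
\end{proposition}

Apply this to $\Pi_\mu f$, and use the first estimate in \eqref{e:smooth}. We obtain constants $c=c(\alpha)>0$ and $C_N^*=C_N^*(\alpha)$ such that the solution with initial value $\Pi_\mu f$ exists on $[0,t_1]$ and obeys
\begin{equation}\label{e:local}
\|u\|_N\le C_N^*\,\mu^{N-1+\alpha}\|f\|_1\quad(N\ge1),\qquad\text{provided }\ t_1\,\mu^\alpha\|f\|_1\le c .
\end{equation}

\section{Potential theory}\label{a:CZ}

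By $\Delta^{-1}f$ we mean the solution of mean zero of $\Delta\phi=f-\int_{\T^3}f$. The operator $\cA=\nabla\Delta^{-1}$ is convolution with the gradient of the periodic Green function, which is integrable. Hence $\|\cA f\|_N\le C\|f\|_N$ for all $N\ge0$. The operators $\partial_i\partial_j\Delta^{-1}$ are bounded on $L^\rho(\T^3)$ for $1<\rho<\infty$ and on $C^\eta(\T^3)$ for $0<\eta<1$; see \cite{CZ}.

\section{Estimates on the inverse flow}

\begin{proposition}\label{p:flow}
Let $\lambda\ge1$, and let $u$ be smooth and divergence free on $\T^3\times[0,\tau]$, with $\tau\|u\|_N\le K_N\lambda^{N-1}$ for all $N\ge1$. Write $D_t=\partial_t+u\cdot\nabla$, let $D_t\Phi=0$ with $\Phi(x,0)=x$, and set $F=\nabla\Phi$. Then $\Phi(x,t)-x$ is periodic, $\det F=1$, and
\[
\|F-\Id\|_0+\tau\|D_tF\|_0\le C\tau\|u\|_1,\qquad\|F\|_N+\|F^{-1}\|_N\le C\lambda^N\quad(N\ge0),
\]
with constants depending only on $N$ and $K_1,\dots,K_{N+1}$.
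\end{proposition}

\begin{proof}
The map $\Phi(\cdot,t)$ inverts the flow of $u$, which preserves volume and commutes with integer translations. Differentiating $D_t\Phi=0$ gives $D_tF=-F\nabla u$, and Gr\"onwall's inequality gives the first estimate. For a spatial derivative $\partial^\theta$ of order $N$, the same equation gives
\[
|D_t\partial^\theta F(t)|\le C\sum_{j=0}^N\|F(t)\|_j\|u\|_{N+1-j}.
\]
So $\|F\|_N\le C\lambda^N$ by induction on $N$ and Gr\"onwall's inequality. The entries of $F^{-1}$ are cofactors of $F$ and obey the same bounds.
\end{proof}

\end{document}
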